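\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The recurrence spectrum of infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the set of recurrence quotients of aperiodic words is closed and computable, is the closure of its primitive morphic values, and contains a half-line.
\end{abstract}

\section{Introduction.}

All alphabets are finite. The length of a word $v$ is denoted by $|v|$. A {\it factor} of an infinite word $u$ is a finite block of consecutive letters of $u$. The number of factors of length $n$ is the {\it complexity} $p_u(n)$. A word is {\it aperiodic} if it is not ultimately periodic. In this case $p_u(n)>n$ for all $n$ \cite{MH}.

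A word $u$ is {\it uniformly recurrent} if for every $n$ there is an $m$ such that each factor of length $m$ contains all factors of length $n$. The least such $m$ is the {\it recurrence function} $R_u(n)$. The number
$$
\rho(u)=\limsup_{n\to\infty}\frac{R_u(n)}{n}
$$
is the {\it recurrence quotient} of $u$. If it is finite, $u$ is {\it linearly recurrent}.

A word $z$ is a {\it return word} to a factor $v$ if $zv$ is a factor with exactly two occurrences of $v$, as a prefix and as a suffix. Let $r_u(n)$ be the greatest length of a return word to a factor of length $n$. Then $R_u(n)=r_u(n)+n-1$.

We say that $u$ {\it has frequencies} if, for each factor $v$, the number of occurrences of $v$ in a factor $w$, divided by $|w|$, tends to a limit $\mu(v)$ as $|w|\to\infty$. In this case put $E_u(n)=\max_{|v|=n}1/\mu(v)$. The functions $r_u$, $p_u$, $E_u$ are non-decreasing. For $f\in\{r,p,E\}$ we write
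$$
f^-(u)=\liminf_{n\to\infty}\frac{f_u(n)}{n},\qquad f^+(u)=\limsup_{n\to\infty}\frac{f_u(n)}{n}.
$$
Thus $\rho=1+r^+$.

A word is {\it primitive morphic} if it is the image of a fixed point of a primitive substitution under a non-erasing morphism. Such words are linearly recurrent \cite{Dur1}.

\begin{definition}
The {\it recurrence spectrum} $\mathcal R$ is the set of finite values of $\rho$ on aperiodic uniformly recurrent words. The {\it Boshernitzan--Lagrange spectrum} $\mathcal B$ is the set of finite values of $E^+$ on those of these words that have frequencies.
\end{definition}

We study the following problem: {\it is the recurrence spectrum closed, and does it contain intervals?}

The recurrence function of Sturmian words was computed by Morse and Hedlund \cite{MH}. Rauzy \cite{Rauzy} asked about the least recurrence quotient of an arbitrary aperiodic word. Cassaigne \cite{Cas1} proved that the values of $\rho$ on Sturmian words form a closed uncountable set with empty interior; see also his survey \cite{Cas2}. Ferenczi \cite{Fer} studied the values of $E^+$ for rotations, three-interval exchanges and Arnoux--Rauzy words. For rotations they form the classical Lagrange spectrum, which contains a half-line and is the closure of its values at quadratic irrationals \cite{CF}. These results rely on explicit continued fraction algorithms for the families in question. For arbitrary words, as far as I know, it was not known whether $\mathcal R$ or $\mathcal B$ is closed, nor whether $\mathcal R$ has an interior point.

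\begin{theorem}\label{main}
\begin{enumerate}
\item The sets $\mathcal R$ and $\mathcal B$ are closed. Each is the closure of the set of values taken on binary aperiodic primitive morphic words.
\item There is an algorithm which, given rational $x$ and $\varepsilon>0$, finds the distances from $x$ to $\mathcal R$ and to $\mathcal B$ with error at most $\varepsilon$.
\item The set $\mathcal R$ contains the half-line $[343,\infty)$.
\end{enumerate}
\end{theorem}

In particular, every isolated point of either spectrum is attained by a primitive morphic word. No attempt is made to optimize the constant $343$.

We first reduce parts 1 and 2 to a statement about six invariants of linearly recurrent words. Then we encode all words with bounded $\rho$ by sequences over one finite set of morphisms, using Durand's return words \cite{Dur1,Dur2}. The main step is to show that the six invariants depend only on the blocks that occur infinitely often in such a sequence, and depend on them continuously. The last section is an explicit construction of the half-line.

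\section{Reduction to the linearly recurrent case.}

Every aperiodic linearly recurrent word has frequencies; this is known \cite{Dur2} and also follows from \ref{repr} and \ref{basic} below. For such a word put
$$
\Phi(u)=(r^-,r^+,p^-,p^+,E^-,E^+)(u)\in\mathbb R^6 .
$$
Let $\mathcal S$ be the set of all these points. The frequencies of the factors of length $n$ add up to $1$, and each is at least $1/r_u(n)$. So $n<p_u(n)\leq E_u(n)\leq r_u(n)$, and all coordinates of $\Phi(u)$ lie in $[1,r^+(u)]$.

\begin{theorem}\label{joint}
The set $\mathcal S$ is closed. Each of its points is attained by a binary word, and the values of binary primitive morphic words are dense in it.

Given $C\in\mathbb N$ and a rational $\varepsilon>0$, one can compute a finite set $F\subset\mathbb Q^6$ such that every point of $F$ is $\varepsilon$-close to $\mathcal S$, and every point $\Phi(u)$ with $\rho(u)<C$ is $\varepsilon$-close to $F$.
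\end{theorem}

The next lemma is a quantitative form of an observation of Boshernitzan (see \cite{BBL}).

\begin{lemma}\label{bosh}
If a uniformly recurrent word $u$ has frequencies, then $\rho(u)\leq\exp E^+(u)$.
\end{lemma}
\begin{proof}
Suppose that $E_u(n)\leq Cn$ for $n\geq n_0$. Let $z$ be a return word to a factor $w$ of length $n\geq n_0$. For $0\leq j<|z|$, let $v_j$ be the prefix of $zw$ of length $n+j$. If $v_j$ occurs at position $m$, then $m$ is the last position not exceeding $m+j$ at which $w$ occurs. Hence the sets $\{m+j: v_j\text{ occurs at }m\}$ are pairwise disjoint. Comparing densities, we get
$$
1\geq\sum_{j<|z|}\mu(v_j)\geq\sum_{j<|z|}\frac1{C(n+j)}\geq\frac1C\ln\frac{n+|z|}{n}.
$$
So $R_u(n)\leq e^Cn$.
\end{proof}

Thus a bound on either $\rho$ or $E^+$ bounds all coordinates of $\Phi$. The sets $\mathcal R$ and $\mathcal B$ are therefore the images of $\mathcal S$ under two proper continuous maps, and part 1 of Theorem \ref{main} follows from Theorem \ref{joint}.

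Part 2 follows as well. By part 3, proved independently in Section \ref{ray}, both spectra meet $[0,343]$. So the points nearest to $x$ come from words with $\rho\leq\exp(2|x|+343)$, and it is enough to project a suitable set $F$.

\begin{remark}
The set of pairs $(p^-,p^+)$ over all words is the Heinis spectrum \cite{Hei}; it has non-empty interior \cite{EM}. Theorem \ref{joint} shows that the part of it coming from aperiodic words with $\rho\leq C$ is compact. We do not decide whether the whole Heinis spectrum is closed.
\end{remark}

\section{Return morphisms.}

\begin{definition}
A morphism $\tau\colon B^*\to A^*$ is a {\it return morphism} with {\it marker} $z\in A^+$ if the words $\tau(b)$, $b\in B$, are non-empty and distinct, and each word $\tau(b)z$ has exactly two occurrences of $z$, as a prefix and as a suffix.
\end{definition}

A word $\tau(y)$ is divided into {\it blocks} $\tau(b)$. Their boundaries are called {\it cuts}. All blocks begin with the first letter of the marker.

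\begin{lemma}\label{marker}
Let $\tau$ be a return morphism with marker $z$, and let $y$ be a finite word over $B$.
\begin{enumerate}
\item The occurrences of $z$ in $\tau(y)z$ start exactly at the cuts.
\item The occurrences of $\tau(v)z$ in $\tau(y)z$ correspond exactly to the occurrences of $v$ in $y$.
\item If $\sigma$ is a return morphism on $A$ with marker $Z$, then $\sigma\tau$ is a return morphism with marker $\sigma(z)Z$.
\end{enumerate}
Statements 1 and 2 also hold in $\tau(y)$ for an infinite word $y$.
\end{lemma}
\begin{proof}
By induction on $|v|$, every word $\tau(v)z$ begins with $z$. So each block $\tau(b)$ is followed by $z$. An occurrence of $z$ starting in this block lies in $\tau(b)z$, and hence starts at the cut. This proves 1. The cuts determine the blocks and the blocks determine the letters, which gives 2. For 3, apply 2 to $\sigma$ and the word $\tau(b)z$. An infinite word $\tau(y)$ has the prefixes $\tau(y')z$, where $y'$ is a prefix of $y$.
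\end{proof}

\begin{definition}
Let $\mathcal T_M$ be the finite set of return morphisms $\tau$ with the following properties:
\begin{enumerate}
\item both alphabets have the form $\{0,\dots,d-1\}$ with $2\leq d\leq M$ (the two sizes may differ);
\item the marker and all the blocks have length at most $M$;
\item each block contains every letter of the target alphabet.
\end{enumerate}
A {\it directive sequence} is a sequence $\omega=\tau_1\tau_2\dots$ of morphisms $\tau_k\colon A_k^*\to A_{k-1}^*$ from $\mathcal T_M$.
\end{definition}

Let $a_k$ be the first letter of the marker of $\tau_k$. The words $\tau_1\cdots\tau_{k-1}(a_k)$ are prefixes of one another and converge to an infinite word $y_\omega$. We write $y_k$ for the word defined by $\tau_{k+1}\tau_{k+2}\dots$. Then $y_0=y_\omega$ and $y_{k-1}=\tau_k(y_k)$.

The following is Durand's construction \cite{Dur1,Dur2}. We give the proof because we need $M$ to depend only on the asymptotic quantity $\rho$. A similar uniform and effective finiteness statement for Rauzy schemes is proved in \cite{Mit}.

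\begin{proposition}\label{repr}
For every $C\in\mathbb N$ one can compute $M$ such that each aperiodic word $u$ with $\rho(u)<C$ has the form $\sigma(y_\omega)$, where $\sigma$ is a return morphism and $\omega$ is a directive sequence in $\mathcal T_M$.
\end{proposition}
\begin{proof}
Let $R_u(n)\leq Cn$ for $n\geq n_0$, and put $Q=C^2(C+1)$. Consider a factor $w$ of length $n\geq Cn_0$. Every return word $z$ to $w$ satisfies
$$
n/C<|z|\leq Cn .
$$
The upper bound is clear. If $|z|\leq n/C$, put $k=\max(|z|,n_0)$. Then $w$ has period $|z|$ and, since $n\geq R_u(k)$, it contains all factors of length $k$. So $p_u(k)\leq k$, which contradicts aperiodicity.

All the words $zw$ occur in every factor of length $C(C+1)n$, and occurrences of $w$ are more than $n/C$ apart. So $w$ has at most $Q$ return words. It has at least two, since $u$ is aperiodic.

We construct prefixes $w_k$ of $u$, starting from $|w_0|=Cn_0$. Let the morphism $\sigma_k$ enumerate the return words to $w_k$, so that $u=\sigma_k(y_k)$ for a unique word $y_k$. Let $z_{k+1}$ be the shortest prefix of $y_k$ such that $w_{k+1}=\sigma_k(z_{k+1})w_k$ has length at least $Q|w_k|$. Then $|w_{k+1}|\leq(Q+C)|w_k|$.

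Let $\tau_{k+1}$ enumerate the return words to $z_{k+1}$ in $y_k$. By Lemma \ref{marker}, $\sigma_k\tau_{k+1}$ enumerates the return words to $w_{k+1}$, and we take it as $\sigma_{k+1}$. The bounds above show that $z_{k+1}$ and all blocks of $\tau_{k+1}$ have length at most $M=C^2(Q+C)$.

Finally, $|\sigma_{k+1}(b)|>C(C+1)|w_k|$. So $\sigma_{k+1}(b)$ contains every word $\sigma_k(a)w_k$, and $\tau_{k+1}(b)$ contains every letter $a$. Thus $\tau_{k+1}\in\mathcal T_M$ and $u=\sigma_0(y_\omega)$.
\end{proof}

\section{Words given by directive sequences.}

From now on $M$ is fixed. Every constant below can be computed from $M$ and from the parameters shown.

Let $u=\sigma(y_\omega)$, where $\sigma$ is a return morphism or the identity. Put $\sigma_k=\sigma\tau_1\cdots\tau_k$. Let $h_k$ and $D_k$ be the least and the greatest length of a block of $\sigma_k$. Each block of $\tau_k$ contains all letters and has length at most $M$. Hence for $k\geq1$
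\begin{equation}\label{growth}
2h_{k-1}\leq h_k,\qquad D_{k-1}\leq h_k,\qquad D_k\leq Mh_k,\qquad h_{k+1}\leq M^2h_k .
\end{equation}
If $\sigma$ has marker $Z_0$, Lemma \ref{marker} gives a marker $Z_k$ of $\sigma_k$ with
\begin{equation}\label{markerlength}
|Z_k|\leq|Z_0|+M(D_0+\dots+D_{k-1})\leq|Z_0|+2Mh_k .
\end{equation}

A {\it weight} on an alphabet is a positive function on its letters, extended to words by additivity. Two weights $\ell,\ell'$ are {\it $\kappa$-close} if $\kappa^{-1}\ell\leq\ell'\leq\kappa\ell$.

\begin{lemma}\label{contr}
For every rational $\kappa>1$ there is $L_1$ with the following property. If $\theta$ is a product of $L_1$ morphisms from $\mathcal T_M$ and $\ell,\ell'$ are any weights on its target alphabet, then $\ell'\circ\theta$ is $\kappa$-close to $c\,\ell\circ\theta$ for some $c>0$.
\end{lemma}
\begin{proof}
The entries of the incidence matrices lie in $[1,M]$. By Birkhoff's theorem \cite{Bir}, such a matrix maps the positive cone to a set of diameter at most $2\ln M$ in the Hilbert projective metric, and contracts this metric by the factor $(M-1)/(M+1)$.
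\end{proof}

\begin{lemma}\label{basic}
The word $u$ is aperiodic, has frequencies, and satisfies $r^+(u)\leq2M^6$.
\end{lemma}
\begin{proof}
The factors of length two of $y_k$ are exactly those of the words $\tau_{k+1}(b)a_{k+1}$, $b\in A_{k+1}$. Each of them occurs in $\tau_{k+1}\tau_{k+2}(dd')$ for every factor $dd'$ of length two of $y_{k+2}$. Hence each of them occurs in every block of $\tau_{k+1}\tau_{k+2}\tau_{k+3}$.

A factor $v$ of $u$ with $|v|\leq h_k$ lies in two consecutive blocks of $\sigma_k$. So it occurs in every block of $\sigma_{k+3}$. For $k\geq2$ and $h_{k-1}<n\leq h_k$ we obtain
$$
r_u(n)\leq2D_{k+3}\leq2M^4h_k\leq2M^6n .
$$

Let $j\geq k+3$. Every block $\sigma_j(b)$ in $u$ is followed by the word $\sigma_{j-1}(a_j)$, whose length is at least $|v|$. So the number $N_j(b)>0$ of occurrences of $v$ starting in this block depends only on $b$. Moreover, $N_{j+1}=N_j\circ\tau_{j+1}$, and block lengths obey the same rule.

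By Lemma \ref{contr}, for $j\geq k+3+L_1$ all the ratios $N_j(b)/|\sigma_j(b)|$ lie in one interval $[c/\kappa,c\kappa]$. A long factor of $u$ consists of blocks of $\sigma_j$, apart from two ends of bounded length. As $\kappa>1$ is arbitrary, $\mu(v)$ exists, and it lies in this interval.

The markers of the morphisms $\sigma_k$ are arbitrarily long factors with at least two return words. This is impossible in a periodic word. Being uniformly recurrent, $u$ is aperiodic.
\end{proof}

\begin{corollary}\label{future}
For every $T\in\mathbb N$ and rational $\kappa>1$ there is $L_2$ with the following property. If $\omega$ and $\omega'$ have the same first $L_2$ terms, then $y_\omega$ and $y_{\omega'}$ have the same factors of length at most $T$, these factors have the same return words, and their frequencies differ by a factor of at most $\kappa$.
\end{corollary}
\begin{proof}
Use the preceding proof with $\sigma$ the identity, so that $2^k\leq h_k\leq D_k\leq M^k$. The factors of length at most $2^k$ are determined by $\tau_1,\dots,\tau_{k+1}$.

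Choose $k$ with $2^k\geq T$. Return words to factors of length at most $T$ have length at most $2M^{k+3}$. So they are determined by the factors of length at most $2M^{k+3}+T$. The interval $[c/\kappa,c\kappa]$ is determined by $v$ and the first $k+3+L_1$ morphisms. To get the stated ratio, replace $\kappa$ by a rational number in $(1,\sqrt\kappa]$.
\end{proof}

The same proof computes $r$ and $p$ for the word $y_\omega$ exactly, and $E$ with any precision, from finitely many terms of $\omega$.

\section{Words with weighted letters.}

Let $y$ be a uniformly recurrent word with frequencies, and let $\ell$ be a weight on its alphabet. Put $\bar\ell=\sum_a\mu(a)\ell(a)$. A factor $v$ is a {\it $t$-word} if $\ell(v)\geq t$ and all its proper prefixes have weight less than $t$.

\begin{definition}
For real $t\geq\max_a\ell(a)$ put
\begin{align*}
r_{y,\ell}(t)&=\max\{\ell(z): z\text{ is a return word to a factor }v\text{ with }\ell(v)\leq t\},\\
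E_{y,\ell}(t)&=\max\{\bar\ell/\mu(v): v\text{ is a factor with }\ell(v)\leq t\},\\
p_{y,\ell}(t)&=\sum_{v\text{ is a }t\text{-word}}\ell(\text{the first letter of }v).
\end{align*}
\end{definition}

\begin{lemma}\label{weights}
Let $f\in\{r,p,E\}$. The function $f_{y,\ell}$ is non-decreasing, and $f_{y,c\ell}(ct)=cf_{y,\ell}(t)$ for $c>0$. If $\ell$ and $\ell'$ are $\kappa$-close, then $f_{y,\ell'}(t)\leq\kappa f_{y,\ell}(\kappa t)$.
\end{lemma}
\begin{proof}
For $r$ and $E$ this is immediate. For $p$, each $t$-word for $\ell'$ extends to a $\kappa t$-word for $\ell$ with the same first letter. Distinct $t$-words have distinct extensions, since neither is a prefix of the other. Monotonicity is proved in the same way.
\end{proof}

\begin{lemma}\label{transfer}
Let $u=\sigma(y)$, where $\sigma$ is a return morphism with marker $Z$. Put $\ell(b)=|\sigma(b)|$, $D=\max_b\ell(b)$ and $\delta=2D+|Z|$. Then, for $f\in\{r,p,E\}$ and integers $n\geq\delta+D$,
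$$
f_{y,\ell}(n-\delta)\leq f_u(n)\leq f_{y,\ell}(n+\delta).
$$
\end{lemma}
\begin{proof}
Let $v$ be a factor of $y$. By Lemma \ref{marker}, the return words to $\sigma(v)Z$ in $u$ are the images of the return words to $v$, and the frequency of $\sigma(v)Z$ is $\mu(v)/\bar\ell$. If $\ell(v)\leq n-\delta$, then $\sigma(v)Z$ has length at most $n$. Conversely, each factor of $u$ of length $n$ lies in some $\sigma(v)$ with $\ell(v)\leq n+2D$. Passing to a factor of a word neither increases its longest return word nor decreases its frequency. This proves the lemma for $r$ and $E$.

Each factor of length $n$ can be read in $\sigma(v)$, for some $(n+D)$-word $v$, starting from a position in the first block. This is the upper bound for $p$.

For the lower bound put $t=n-\delta$. The number $p_{y,\ell}(t)$ counts the pairs $(v,i)$, where $v$ is a $t$-word and $i$ is a position in the first block of $\sigma(v)$. For each pair choose an occurrence of $v$ far from the beginning of $y$. Take the factor $w$ of $u$ of length $n$ that starts $D$ letters before position $i$.

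Since $\ell(v)<t+D$, the word $w$ covers this occurrence of $\sigma(v)Z$. So all its cuts can be found from the markers in $w$. Number the positions of $w$ from $0$. The last cut at or before position $D$ gives $i$, and the following cuts give $v$. Thus distinct pairs give distinct factors.
\end{proof}

\section{Directive sequences with common blocks.}

Consider two words $u=\sigma(y_\omega)$ and $u'=\sigma'(y_{\omega'})$, where $\sigma,\sigma'$ are return morphisms and $\omega,\omega'$ are directive sequences in $\mathcal T_M$. Objects related to $u'$ are marked with a prime. For a given $L$, an index $i$ is {\it large} for $u$ if $i>L$ and $h_{i-L}\geq|Z_0|$.

\begin{lemma}\label{key}
For every rational $\varepsilon>0$ there is $L$ with the following property. Let $i$ be large for $u$, let $j$ be large for $u'$, and let
$$
\tau_{i-L+1}\dots\tau_{i+L}=\tau'_{j-L+1}\dots\tau'_{j+L}
$$
as sequences. Then for every $f\in\{r,p,E\}$ and every integer $n\in[h_i,h_{i+1})$ there are integers $n_1,n_2\in[h'_{j-1},h'_{j+2}]$ such that
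$$
\frac1{1+\varepsilon}\cdot\frac{f_{u'}(n_1)}{n_1}\leq\frac{f_u(n)}{n}\leq(1+\varepsilon)\frac{f_{u'}(n_2)}{n_2}.
$$
\end{lemma}
\begin{proof}
Choose a rational $\kappa>1$ with $\kappa^6\leq\min(2,1+\varepsilon)$, and then $K$ with
\begin{equation}\label{K}
6M\,2^{-K}\leq(\kappa-1)/\kappa^4 .
\end{equation}
Put $T=2M^{2K+2}+1$. Take $L_1$ from Lemma \ref{contr} and $L_2$ from Corollary \ref{future}, and put $L=K+L_1+L_2$.

Let $y=y_{i-K}$ and $y'=y'_{j-K}$. Let $\ell$ and $\ell'$ be the block lengths of $\sigma_{i-K}$ and $\sigma'_{j-K}$. These two morphisms end with the same $L_1$ factors. So $\ell'$ is $\kappa$-close to $c\ell$ for some $c>0$. The next $K+1$ morphisms also coincide. Hence $h'_j/h_i$ and $h'_{j+1}/h_{i+1}$ lie in $[c/\kappa,c\kappa]$.

Let $\delta,\delta'$ be the constants of Lemma \ref{transfer} for $u=\sigma_{i-K}(y)$ and $u'=\sigma'_{j-K}(y')$. By (\ref{growth}) and (\ref{markerlength}),
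$$
\delta\leq5Mh_{i-K}\leq5M2^{-K}n,\qquad \delta'+1\leq6M2^{-K}h'_j\leq6M2^{-K}\kappa cn .
$$
By (\ref{K}), we have $n/\kappa\leq n-\delta$ and $n+\delta\leq\kappa n$. Also, the integers
$$
n_1=\lfloor cn/\kappa^2-\delta'\rfloor,\qquad n_2=\lceil c\kappa^2n+\delta'\rceil
$$
lie in $[cn/\kappa^3,c\kappa^3n]$. This interval is contained in $[h'_j/2,2h'_{j+1}]\subseteq[h'_{j-1},h'_{j+2}]$. Since $6M2^{-K}\leq1/2$, Lemma \ref{transfer} applies to $n$, $n_1$ and $n_2$.

For $t\leq2h_{i+1}$, the factors $v$ in the definition of $f_{y,\ell}(t)$ have at most $2h_{i+1}/h_{i-K}+1\leq T$ letters. The directive sequences of $y$ and $y'$ have the same first $L_2$ terms. So, by Corollary \ref{future}, the numbers $f_{y,\ell}(t)$ and $f_{y',\ell}(t)$ are equal for $f=r,p$, and differ by a factor of at most $\kappa^2$ for $f=E$.

Lemmas \ref{transfer} and \ref{weights} now give
$$
f_u(n)\leq f_{y,\ell}(\kappa n)\leq\kappa^2f_{y',\ell}(\kappa n)\leq\frac{\kappa^3}{c}f_{y',\ell'}(c\kappa^2n)\leq\frac{\kappa^3}{c}f_{u'}(n_2),
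$$
$$
f_u(n)\geq f_{y,\ell}(n/\kappa)\geq\kappa^{-2}f_{y',\ell}(n/\kappa)\geq\frac1{\kappa^3c}f_{y',\ell'}(cn/\kappa^2)\geq\frac1{\kappa^3c}f_{u'}(n_1).
$$
Divide by $n$ and use $n_2\leq c\kappa^3n$ and $n_1\geq cn/\kappa^3$.
\end{proof}

Denote by $W_m(\omega)$ the set of blocks of $m$ consecutive morphisms that occur in $\omega$ infinitely often.

\begin{corollary}\label{cont}
Let $L$ correspond to $\varepsilon$ in Lemma \ref{key}. If $W_{2L}(\omega)=W_{2L}(\omega')$, then the corresponding coordinates of $\Phi(u)$ and $\Phi(u')$ differ by a factor of at most $1+\varepsilon$. In particular, $\Phi(\sigma(y_\omega))$ does not depend on the return morphism $\sigma$.
\end{corollary}
\begin{proof}
For all sufficiently large $i$, the block of length $2L$ around $i$ belongs to $W_{2L}(\omega)$. So it occurs around arbitrarily large indices $j$ in $\omega'$. Lemma \ref{key} gives $f^+(u)\leq(1+\varepsilon)f^+(u')$ and $f^-(u')\leq(1+\varepsilon)f^-(u)$. Now exchange $u$ and $u'$.
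\end{proof}

We write $\Phi(\omega)$ for this common value. It equals $\Phi(y_\omega)$, because $y_\omega=\tau_1(y_1)$ and deleting $\tau_1$ does not change the sets $W_m$.

\section{Construction of the limit word and of the algorithm.}

In this section we prove Theorem \ref{joint}. The concatenation in the next lemma follows the classical argument for the Lagrange spectrum \cite{CF}.

\begin{lemma}\label{glue}
Let $\omega^{(1)},\omega^{(2)},\dots$ be directive sequences in $\mathcal T_M$ such that $W_m(\omega^{(k)})=W_m$ for all $k\geq m$. Then there is a directive sequence $\omega$ with $W_m(\omega)=W_m$ for all $m$.
\end{lemma}
\begin{proof}
The set $W_m$ consists of the prefixes of length $m$ of the elements of $W_{m+1}$, as one sees in $\omega^{(m+1)}$. Choose $b_m\in W_m$ so that each $b_m$ is a prefix of $b_{m+1}$.

In a sufficiently distant tail of $\omega^{(m)}$, all blocks of length $m$ belong to $W_m$. Choose in this tail a block $P_mb_m$ such that $P_m$ begins with $b_m$ and contains all elements of $W_m$. Put $\omega=P_1P_2P_3\dots$.

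In $\omega$ the block $P_m$ is followed by $b_m$. So consecutive morphisms have matching alphabets, and for $m'\leq m$ every block of length $m'$ starting in $P_m$ belongs to $W_{m'}$. Every element of $W_{m'}$ occurs in all $P_m$ with $m\geq m'$.
\end{proof}

{\bf Closedness.} Let $\Phi(u_k)\to\varphi\in\mathbb R^6$. The numbers $\rho(u_k)$ are bounded. By Proposition \ref{repr}, $\Phi(u_k)=\Phi(\omega^{(k)})$ for directive sequences in one set $\mathcal T_M$.

For each $m$ there are finitely many possible sets $W_m$. After passing to a diagonal subsequence, we may apply Lemma \ref{glue} and obtain $\omega$. By Corollary \ref{cont}, $\Phi(\omega^{(k)})\to\Phi(\omega)$. The word $y_\omega$ is aperiodic and linearly recurrent by Lemma \ref{basic}. So $\varphi=\Phi(\omega)\in\mathcal S$.

\medskip
{\bf Binary words.} The map $b\mapsto10^b$ is a return morphism with marker $1$. Applied to $y_\omega$, it gives a binary word with the same value of $\Phi$.

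\medskip
{\bf Density.} Let $m=2L$, where $L$ corresponds to $\varepsilon$. The elements of $W_m(\omega)$ are the edges of a strongly connected graph with vertex set $W_{m-1}(\omega)$: each edge leads from its prefix to its suffix. This graph has a closed walk of length at most $|\mathcal T_M|^{2m}$ through all edges.

The walk spells a periodic directive sequence $\omega'$ with $W_m(\omega')=W_m(\omega)$. The word $y_{\omega'}$ is a fixed point of a primitive substitution, namely the product of the morphisms in one period. By Corollary \ref{cont}, $\Phi(\omega')$ approximates $\Phi(\omega)$ within the factor $1+\varepsilon$.

\medskip
{\bf The algorithm.} Given $C$, compute $M$. All coordinates of all points $\Phi(\omega)$ are at most $2M^6$, so a small relative error gives a small absolute error. List all periodic directive sequences with period at most $|\mathcal T_M|^{2m}$. Their values lie in $\mathcal S$ and approximate all points with $\rho<C$. It remains to approximate each of these values.

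Write the word of a sequence with period $P$ as $u=\sigma(y_\omega)$, taking its first morphism as $\sigma$. Find a large index $i_1$. Let $s$ be the maximum of $f_u(n)/n$ over $n\in[h_{i_1},h_{i_1+P+2}]$; it can be computed with any precision. Apply Lemma \ref{key} with $u'=u$ in two ways.
\begin{enumerate}
\item Every $n$ in this range can be transferred to arbitrarily large indices $j$. So $s\leq(1+\varepsilon)f^+(u)$.
\item Every sufficiently large $n$ can be transferred to an index $j\in[i_1+1,i_1+P]$. So $f^+(u)\leq(1+\varepsilon)s$.
\end{enumerate}
The minimum over the same range approximates $f^-(u)$ in the same way. Thus {\bf Theorem \ref{joint} is proved}.

\section{The half-line.}\label{ray}

Here all words are binary. The next lemma computes the function $r$ exactly.

\begin{lemma}\label{exact}
Let $\sigma$ be a return morphism on $\{0,1\}$ whose two blocks have the same length $h\geq2$ and different last letters. Let their longest common prefix have length $c$, and let the marker have length at most $c$. If $y$ is uniformly recurrent and $u=\sigma(y)$, then for $n\geq h+c$
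$$
r_u(n)=h\,r_y\Bigl(2+\Bigl\lfloor\frac{n-c-2}{h}\Bigr\rfloor\Bigr).
$$
\end{lemma}
\begin{proof}
Consider a factor $w$ of length $n$ that starts at position $i$ of a block, $0\leq i<h$. It contains a marker, so all its occurrences start at position $i$ of a block. It contains the last letter of the first block and so determines this block.

Number the following blocks by $s=1,2,\dots$. The word $w$ determines block $s$ if $sh+c\leq i+n-1$. Otherwise it meets this block at most in the common prefix. So the occurrences of $w$ correspond exactly to the occurrences in $y$ of a factor of length $1+\lfloor(i+n-1-c)/h\rfloor$. Every factor of this length arises, and the length is greatest for $i=h-1$.
\end{proof}

We use two kinds of morphisms. For $q\in\{16,17,18\}$, $4\leq d\leq q-4$ and $a\geq1$ put
\begin{align*}
\lambda_{q,d}(0)&=000\,1^{q-4}\,0, &\lambda_{q,d}(1)&=000\,1^{d-3}\,0\,1^{q-d-1},\\
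\pi_a(0)&=0\,(0011)^a\,0, &\pi_a(1)&=0\,(0011)^a\,1 .
\end{align*}
They are return morphisms with marker $0001$. In each of them the two blocks have equal length, contain both letters, and end with $0$ and $1$ respectively. The common prefix has length $d$ for $\lambda_{q,d}$ and $4a+1$ for $\pi_a$.

In the image of any word under any of these morphisms, each of $00,01,10,11$ recurs with gaps at most $19$. Indeed, in the blocks of $\lambda_{q,d}$ the words $00$, $01$, $11$ start at positions $0$, $2$, $q-3$, and $10$ starts at position $q-2$ or $q-1$. For $\pi_a$ the gaps are at most $7$.

Take a directive sequence made of finitely many of these morphisms. Put $u=y_\omega$ and $\sigma_k=\tau_1\cdots\tau_k$. Let $c_k$ be the length of the longest common prefix of the two blocks of $\sigma_k$. If $\tau_k$ has block length $q$ and common prefix of length $d$, then
\begin{equation}\label{digits}
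h_k=qh_{k-1},\qquad \frac{c_k}{h_k}=\frac1q\Bigl(d+\frac{c_{k-1}}{h_{k-1}}\Bigr).
\end{equation}
Since $d\geq4$, induction shows that the marker of $\sigma_k$ has length at most $c_k$. So Lemma \ref{exact} applies to $u=\sigma_k(y_k)$ for $k\geq1$.

Put $N_k=h_k+c_k+2$. For $N_k\leq n<N_{k+1}$, monotonicity and Lemma \ref{exact} give
\begin{equation}\label{crude}
r_u(n)\leq r_u(N_{k+1}-1)=h_{k+1}\,r_{y_{k+1}}(2)\leq19\,h_{k+1}.
\end{equation}
If $\tau_{k+1}$ is some $\lambda_{q,d}$ or $\pi_1$, it follows that $r_u(n)/n\leq19\cdot18=342$ in this range.

\begin{lemma}\label{special}
Let $k\geq1$, $\tau_{k+1}=\pi_a$, $\tau_{k+2}=\pi_1$ and $T=4a+2$. Then $r_u(N_k)=5Th_k$, and for $N_k\leq n<N_{k+1}$
$$
\frac{r_u(n)}{n}\leq\max\Bigl(\frac{5Th_k}{N_k},\,38\Bigr).
$$
\end{lemma}
\begin{proof}
The word $y_{k+1}$ consists of the blocks $000110$ and $000111$. Its greatest gap between consecutive ones is $5$, and between consecutive zeros it is $4$.

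The blocks of $\pi_a$ have length $T$ and differ only in the last letter. A factor of $y_k$ of length at most $T$ covers at most one such last letter, so it recurs with gaps at most $5T$. The factor $111$ occurs only at the ends of the blocks $\pi_a(1)$, so it has a return word of length $5T$. Hence $r_{y_k}(j)=5T$ for $3\leq j\leq T$.

For $n\geq N_k$ put $j=2+\lfloor(n-c_k-2)/h_k\rfloor\geq3$. If $j\leq T$, then $r_u(n)=5Th_k$ by Lemma \ref{exact}. If $j>T$, then $n\geq(T-1)h_k$, and (\ref{crude}) gives $r_u(n)/n\leq19T/(T-1)\leq38$.
\end{proof}

\begin{lemma}\label{expand}
For every $\gamma\in[\frac14,\frac34]$ there are $q\in\{16,17,18\}$ and an integer $d\in[4,q-4]$ such that $q\gamma-d\in[\frac14,\frac34]$.
\end{lemma}
\begin{proof}
Suppose that $16\gamma$, $17\gamma$, $18\gamma$ all have representatives modulo $1$ in $(-\frac14,\frac14)$. Their two successive differences lie in $(-\frac12,\frac12)$ and are congruent to $\gamma$. So these differences are equal and have absolute value at least $\frac14$. Then the first and the third representatives are at distance at least $\frac12$, which is impossible.

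Hence the fractional part of $q\gamma$ lies in $[\frac14,\frac34]$ for one of the three values of $q$. Take $d=\lfloor q\gamma\rfloor$.
\end{proof}

Now let $x\geq343$. The intervals $[20T/7,\,4T]$ with $T=10,14,18,\dots$ overlap successively and cover $[200/7,\infty)$. So there are $T=4a+2$ with $a\geq2$ and $\gamma\in[\frac14,\frac34]$ such that
$$
x-1=\frac{5T}{1+\gamma}.
$$
Starting from $\gamma_0=\gamma$, use Lemma \ref{expand} to find pairs $(q_i,d_i)$ with $\gamma_i=q_i\gamma_{i-1}-d_i\in[\frac14,\frac34]$. Let $\omega$ be the concatenation, for $m=1,2,3,\dots$, of the sequences
$$
\lambda_{q_m,d_m},\ \dots,\ \lambda_{q_2,d_2},\ \lambda_{q_1,d_1},\ \pi_a,\ \pi_1 .
$$
By Lemma \ref{basic}, the word $u=y_\omega$ is aperiodic and uniformly recurrent.

Let $\tau_{k+1}$ be the $m$-th occurrence of $\pi_a$. By (\ref{digits}), $|c_k/h_k-\gamma|\leq16^{-m}$. Hence, as $m\to\infty$,
$$
\frac{r_u(N_k)}{N_k}=\frac{5Th_k}{h_k+c_k+2}\longrightarrow\frac{5T}{1+\gamma}=x-1 .
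$$
By Lemma \ref{special}, the other values of $n$ in $[N_k,N_{k+1})$ do not increase the upper limit. In all remaining ranges $r_u(n)/n\leq342\leq x-1$. Therefore $\rho(u)=x$.

Thus every real number $x\geq343$ is a recurrence quotient, and {\bf Theorem \ref{main} is proved}.

\end{document}
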